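\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks,linkcolor=red]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cSH}{\mathcal{SH}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\dif}{\mathrm{d}}
\DeclareMathOperator{\Sum}{sum}

\title[Tanisaki witness relations from a single identity]{Tanisaki witness relations \\ from a single identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Swanson proved two families of relations among the harmonic differential forms of the symmetric group, the Generic Pieri Rule and the extreme hook relations. We give short, self-contained proofs of both. The starting point is a one-form $\eta(t)$ over the coinvariant algebra which vanishes at $t=x_1,\ldots,x_n$. The first family is obtained by multiplying $\eta(x_n)=0$ by other one-forms, and the second by reading off a coefficient involving the Wronskian $\eta\eta'\cdots\eta^{(s-1)}$. We also account for a relation which Swanson left unexplained.
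\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Overview of results}

The main results of Swanson's paper \cite{Sw} are two families of linear relations among derivatives of harmonic differential forms, stated below as Theorems~\ref{thm:pieri} and~\ref{thm:hook}. We prove both in full. Each is a consequence of one identity for one-forms, Lemma~\ref{lem:key}, together with the fact that a one-form squares to zero. We use no result of \cite{Sw}, and no invariant theory beyond the fact that an alternating polynomial is divisible by the Vandermonde determinant.

In the remainder of the introduction we fix notation, recall where the relations come from, state them, and compare our argument with earlier work.

\subsection{Coinvariants and harmonic differential forms}

Fix $n\geq2$. Let $e_r(\underline{m})$ be the elementary symmetric polynomial of degree $r$ in $x_1,\ldots,x_m$. The \textit{coinvariant algebra} of $\fS_n$ is
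\[ \cR_n\coloneqq\bQ[x_1,\ldots,x_n]/\langle e_1(\underline{n}),\ldots,e_n(\underline{n})\rangle. \]
For a polynomial $f$, put $\partial_f\coloneqq f(\partial_{x_1},\ldots,\partial_{x_n})$. We write
\[ \Delta_s(z_1,\ldots,z_s)\coloneqq\prod_{1\leq a<b\leq s}(z_b-z_a), \]
and $\Delta_n$ without arguments means $\Delta_n(x_1,\ldots,x_n)$.

Let $\Lambda$ be the exterior algebra over $\bQ$ on $\theta_1,\ldots,\theta_n$. The \textit{generalized exterior derivatives} are the operators
\[ \dif_j\coloneqq\sum_{a=1}^n\partial_{x_a}^j\theta_a \]
on $\bQ[x_1,\ldots,x_n]\otimes\Lambda$, where $\theta_a$ acts by left multiplication. For $J=\{j_1<\cdots<j_k\}\subset[n-1]$, set $\dif_J\coloneqq\dif_{j_1}\cdots\dif_{j_k}$ and $\Sum(J)\coloneqq j_1+\cdots+j_k$.

Swanson--Wallach \cite{SW1} showed that the $\dif_J\Delta_n$ are a basis for the alternating part of the space $\cSH_n$ of \textit{harmonic differential forms}. They conjectured \cite{SW2} that the forms $\partial_f\dif_J\Delta_n$ span all of $\cSH_n$, and Rhoades--Wilson \cite{RW} proved this. Murai--Rhoades--Wilson \cite{MRW} later found the bigraded character of $\cSH_n$.

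\subsection{Tanisaki witness relations}

By a formula of Haglund--Rhoades--Shimozono \cite{HRS}, that character is a sum of twisted and shifted characters of Tanisaki's quotients \cite{Ta} of $\cR_n$. Rhoades asked whether the forms $\dif_I\Delta_n$ can be ordered so that they generate a filtration realizing this sum; see \cite[Question~1.3]{Sw}. Tanisaki's ideals are generated by elementary symmetric polynomials in subsets of the variables. One therefore needs identities showing that such a polynomial sends $\dif_I\Delta_n$ into the submodule generated by the earlier forms. These identities are the \textit{Tanisaki witness relations}.

\subsection{The generic Pieri rule}

The first family is \cite[Thm.~1.10]{Sw}.

\begin{theorem}[Generic Pieri Rule]\label{thm:pieri}
Let $I=\{i_1<\cdots<i_k\}\subset[n-1]$ and put $i_{k+1}\coloneqq n$. Then
\[ \sum_J(-1)^d\,\partial_{e_{n-k-d}(\underline{n-1})}\,\dif_J\Delta_n=0. \]
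Here $J=\{j_1<\cdots<j_k\}$ runs over the sets with $i_\ell\leq j_\ell<i_{\ell+1}$ for all $\ell\in[k]$, and $d\coloneqq\Sum(J)-\Sum(I)$.
\end{theorem}

Swanson combines the case $k=1$ with a theorem of Alfano \cite{Al} to answer Rhoades' question for $1$-forms \cite[Cor.~1.13]{Sw}. We do not revisit that deduction.

\subsection{Extreme hook relations}

The second family is \cite[Thm.~1.14]{Sw}.

\begin{theorem}\label{thm:hook}
Let $1\leq s\leq k$ and $0\leq u\leq s$. Let $I=\{i_1<\cdots<i_k\}\subset[n-1]$ be a set whose $s-1$ largest elements are $n-s+1,\ldots,n-1$. Then
\[ \sum_J(-1)^d\,\Delta_s(j_{k-s+1},\ldots,j_k)\binom{d+u}{u}\,
   \partial_{e_{n-s-d}(\underline{n-s+u})}\,\dif_J\Delta_n=0. \]
Here $J=\{j_1<\cdots<j_k\}$ runs over the subsets of $[n-1]$ with $j_\ell=i_\ell$ for all $\ell\leq k-s$ and with $d\coloneqq\Sum(J)-\Sum(I)\geq0$.
\end{theorem}

\begin{remark}
The statement in \cite{Sw} also assumes $i_{k-s+1}\leq n-k$. Our proof has no use for this assumption.
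\end{remark}

\subsection{Relation to earlier work}

The only previous proofs we know are those of \cite[\S\S4--7]{Sw}. There the forms are expanded into monomials, which are encoded as marked staircase diagrams and cancelled by four local moves. The first family takes an induction and several sign-reversing involutions. The second requires in addition two actions of $\fS_s$ and a shifted Vandermonde summation. We never expand $\Delta_n$, and these devices are not needed.

Our tools are classical. Computing in $\cR_n$ in place of differentiating $\Delta_n$ goes back to Steinberg \cite{St}. It is applied to polynomial combinations of the $\dif_J$ in \cite{RW,MRW}, which are the works closest to ours in method, though their purpose is to prove linear independence. The identities of Lemma~\ref{lem:split} are standard and express that $\cR_n$ is the splitting algebra of $t^n$; see \cite{Th} for splitting algebras. The product in Section~\ref{sec:pieri} is the one familiar from the determinantal proof of the branching rule for Schur polynomials. It is also well known that a Wronskian of monomials has a Vandermonde determinant as its coefficient. What we add is the observation that both families follow from Lemma~\ref{lem:key}, the second by way of the divisibility in Lemma~\ref{lem:divisible}.

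\subsection{Paper organization}

Section~\ref{sec:key} introduces the one-form $\eta(t)$ and finds its roots. Section~\ref{sec:pieri} proves Theorem~\ref{thm:pieri}. Section~\ref{sec:wronskian} treats the Wronskians of $\eta$, and Section~\ref{sec:hook} deduces Theorem~\ref{thm:hook}. Section~\ref{sec:further} derives the unexplained relation of \cite{Sw} and poses a problem.

\section{A one-form over the coinvariant algebra}\label{sec:key}

We first move both theorems into an algebra where they become statements about products.

\begin{definition}
Let $\cA_n\coloneqq\cR_n\otimes\Lambda$, and let $t$ be a central indeterminate. In $\cA_n[t]$, define
\[ \delta_j\coloneqq\sum_{a=1}^nx_a^j\theta_a,\qquad
   \delta_J\coloneqq\delta_{j_1}\cdots\delta_{j_k},\qquad
   \eta(t)\coloneqq\sum_{j=1}^{n-1}t^{n-j}\delta_j, \]
where $J=\{j_1<\cdots<j_k\}$. A \textit{one-form} is an $\cR_n[t]$-linear combination of $\theta_1,\ldots,\theta_n$.
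\end{definition}

The subring $\cR_n[t]$ is central. One-forms anticommute, and each has square zero.

\begin{lemma}\label{lem:transfer}
Let $f_J$ be polynomials. If $\sum_Jf_J\delta_J=0$ in $\cA_n$, then $\sum_J\partial_{f_J}\dif_J\Delta_n=0$.
\end{lemma}

\begin{proof}
For $r\geq1$, the polynomial $\partial_{e_r(\underline{n})}\Delta_n$ is alternating and has degree less than that of $\Delta_n$, so it is zero. Hence $f\otimes\omega\mapsto(\partial_f\Delta_n)\,\omega$ is a well-defined linear map on $\cA_n$. It sends $f\delta_J$ to $\partial_f\dif_J\Delta_n$.
\end{proof}

From now on, all computations take place in $\cA_n[t]$.

\begin{lemma}\label{lem:split}
For each $a\in[n]$,
\begin{equation}\label{eq:split}
  \prod_{b=1}^n(t-x_b)=t^n,\qquad x_a^n=0,\qquad
  \prod_{b\neq a}(t-x_b)=\sum_{j=0}^{n-1}x_a^jt^{n-1-j}.
\end{equation}
In particular, $e_r(\underline{n-1})=(-x_n)^r$ for $0\leq r\leq n-1$.
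\end{lemma}

\begin{proof}
The first identity restates the defining relations of $\cR_n$. Putting $t=x_a$ gives the second. Thus $\prod_b(t-x_b)=t^n-x_a^n$, and dividing by the monic polynomial $t-x_a$ gives the third. For the last claim, take $a=n$ and compare coefficients.
\end{proof}

\begin{lemma}\label{lem:key}
We have $\eta(x_b)=0$ for every $b\in[n]$.
\end{lemma}

\begin{proof}
By \eqref{eq:split}, the coefficient of $\theta_a$ in $\eta(t)$ is
\[ \sum_{j=1}^{n-1}x_a^jt^{n-j}=t\prod_{c\neq a}(t-x_c)-t^n. \]
Put $t=x_b$. If $b\neq a$, both terms on the right vanish. If $b=a$, the left side is $(n-1)x_a^n=0$.
\end{proof}

\section{Proof of the Generic Pieri Rule}\label{sec:pieri}

We cut the relation $\eta(x_n)=0$ into $k$ blocks and multiply it by all of the blocks but the last.

\begin{proof}[Proof of Theorem~\ref{thm:pieri}]
If $k=0$, the only term vanishes because $e_n(\underline{n-1})=0$. Let $k\geq1$, write $y\coloneqq x_n$, and define one-forms
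\[ B_\ell\coloneqq\sum_{j=i_\ell}^{i_{\ell+1}-1}y^{\,i_{\ell+1}-1-j}\delta_j\qquad(1\leq\ell\leq k). \]
In $y^{i_1-1}\eta(y)=\sum_jy^{n-1+i_1-j}\delta_j$, the terms with $j<i_1$ vanish since $y^n=0$. So Lemma~\ref{lem:key} gives
\[ y^{i_1}\sum_{\ell=1}^ky^{n-i_{\ell+1}}B_\ell=0. \]
Multiply on the left by $B_1\cdots B_{k-1}$. Only the term $\ell=k$ has no repeated factor, and $i_{k+1}=n$. Therefore
\[ y^{i_1}B_1\cdots B_k=0. \]
Expanding this product gives one term $y^r\delta_J$ for each set $J$ in the theorem, with
\[ r=i_1+\sum_{\ell=1}^k(i_{\ell+1}-1-j_\ell)=n-k-d. \]
Since $1\leq r\leq n-1$, Lemma~\ref{lem:split} gives $y^r=(-1)^{n-k-d}e_{n-k-d}(\underline{n-1})$. Cancel $(-1)^{n-k}$ and apply Lemma~\ref{lem:transfer}.
\end{proof}

\begin{example}
Take $n=5$ and $I=\{1,3\}$. Then $B_1=y\delta_1+\delta_2$, $B_2=y\delta_3+\delta_4$, and $0=\eta(y)=y^3B_1+yB_2$. Multiplying by $B_1$ gives
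\[ 0=yB_1B_2=y^3\delta_{13}+y^2(\delta_{14}+\delta_{23})+y\delta_{24}, \]
where $\delta_{13}$ abbreviates $\delta_{\{1,3\}}$, and so on.
\end{example}

\section{Wronskians}\label{sec:wronskian}

Let $\eta^{(p)}$ be the $p$th derivative of $\eta$ with respect to $t$, and put
\[ W_0\coloneqq1,\qquad W_s\coloneqq\eta\,\eta'\cdots\eta^{(s-1)}. \]
The coefficients of $W_s$ in the basis $\theta_{a_1}\cdots\theta_{a_s}$ are the Wronskians of $s$-tuples of components of $\eta$. We first expand $W_s$ and then factor it.

\begin{lemma}\label{lem:expand}
For $1\leq s\leq n-1$,
\[ W_s=(-1)^{\binom s2}\sum_K\Delta_s(K)\,t^{\,ns-\binom s2-\Sum(K)}\,\delta_K, \]
where $K=\{c_1<\cdots<c_s\}$ runs over the $s$-subsets of $[n-1]$ and $\Delta_s(K)\coloneqq\Delta_s(c_1,\ldots,c_s)$.
\end{lemma}

\begin{proof}
Write $(z)_p\coloneqq z(z-1)\cdots(z-p+1)$, so that $\eta^{(p)}=\sum_j(n-j)_p\,t^{n-j-p}\delta_j$. Since the $\delta_j$ anticommute, multiplying out gives $\delta_K$ the coefficient
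\[ t^{\,ns-\binom s2-\Sum(K)}\det\bigl((n-c_\ell)_{p-1}\bigr)_{p,\ell=1}^s. \]
As $(z)_p$ is monic of degree $p$, the determinant is $\Delta_s(n-c_1,\ldots,n-c_s)=(-1)^{\binom s2}\Delta_s(K)$.
\end{proof}

The ring $\cR_n$ has zero divisors, so Lemma~\ref{lem:key} does not make $\eta$ divisible by a product of several factors $t-x_b$. However, each factor of $W_s$ supplies one.

\begin{lemma}\label{lem:divisible}
If $T\subset[n]$ has $s$ elements, then $W_s\in\prod_{b\in T}(t-x_b)\cdot\cA_n[t]$.
\end{lemma}

\begin{proof}
By induction on $s$, it suffices to show that
\[ W_{p+1}\in(t-x_b)\,W_p\,\cA_n[t]\qquad\text{for all $p\geq0$ and $b\in[n]$.} \]
By Lemma~\ref{lem:key}, $\eta(t)=\eta(t)-\eta(x_b)=(t-x_b)g$ for a one-form $g$. This settles $p=0$. For $q\geq1$, differentiation gives
\[ \eta^{(q)}=(t-x_b)g^{(q)}+q\,g^{(q-1)}. \]
So for $p\geq1$, all $p+1$ factors of $W_p\,g^{(p-1)}$ are $\cR_n[t]$-linear combinations of the $p$ one-forms $g,g',\ldots,g^{(p-1)}$. Every term in the expansion of this product has a repeated factor, so $W_p\,g^{(p-1)}=0$. Hence
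\[ W_{p+1}=W_p\,\eta^{(p)}=(t-x_b)\,W_p\,g^{(p)}.\qedhere \]
\end{proof}

\section{Proof of the extreme hook relations}\label{sec:hook}

Supplying the remaining $n-s$ linear factors in Lemma~\ref{lem:divisible} turns $W_s$ into a multiple of $t^n$. The relations say that the lower coefficients of this product are zero.

\begin{proof}[Proof of Theorem~\ref{thm:hook}]
Put $N\coloneqq n-s+u\leq n$ and
\[ E(t)\coloneqq\frac1{u!}\,\partial_t^u\prod_{b=1}^N(t-x_b)
   =\sum_{r=0}^{n-s}(-1)^r\binom{N-r}{u}e_r(\underline{N})\,t^{n-s-r}. \]
By the product rule, $E(t)$ is the sum of $\prod_{b\in S}(t-x_b)$ over the subsets $S\subset[N]$ of size $n-s$. Apply Lemma~\ref{lem:divisible} to each complement $T=[n]\setminus S$ and use \eqref{eq:split}. This gives
\begin{equation}\label{eq:multiple}
  E(t)\,W_s\in t^n\cA_n[t].
\end{equation}

Let $i\coloneqq i_{k-s+1}$. For an $s$-subset $K\subset[n-1]$, put
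\[ d\coloneqq\Sum(K)-(i_{k-s+1}+\cdots+i_k)=\Sum(K)-i-(s-1)n+\tbinom s2. \]
The $s-1$ largest elements of $K$ have sum at most $i_{k-s+2}+\cdots+i_k$, so
\begin{equation}\label{eq:min}
  d\leq\min K-i<n-s.
\end{equation}

Since $i\geq1$, the coefficient of $t^{n-i}$ in \eqref{eq:multiple} is zero. In Lemma~\ref{lem:expand}, the term indexed by $K$ carries the power $t^{n-i-d}$. It therefore pairs with the term $r=n-s-d$ of $E(t)$. By \eqref{eq:min}, that term is present exactly when $d\geq0$, and it has $N-r=d+u$. After removing a global sign, we obtain
\begin{equation}\label{eq:hook}
  \sum_{K:\,d\geq0}(-1)^d\,\Delta_s(K)\binom{d+u}{u}e_{n-s-d}(\underline{n-s+u})\,\delta_K=0.
\end{equation}

By \eqref{eq:min} again, each $K$ in this sum has $\min K\geq i$. So the sets $J$ in the theorem are precisely the unions $\{i_1,\ldots,i_{k-s}\}\cup K$, with the same value of $d$, and $\delta_J=\delta_{i_1}\cdots\delta_{i_{k-s}}\delta_K$. Multiply \eqref{eq:hook} on the left by $\delta_{i_1}\cdots\delta_{i_{k-s}}$ and apply Lemma~\ref{lem:transfer}.
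\end{proof}

\begin{example}
Take $n=4$, $k=s=2$, $u=0$ and $I=\{1,3\}$. Then
\[ -W_2=t^4\delta_{12}+2t^3\delta_{13}+t^2\delta_{23},\qquad
   E(t)=t^2-e_1(\underline{2})\,t+e_2(\underline{2}). \]
The coefficient of $t^3$ in their product gives $2e_2(\underline{2})\delta_{13}-e_1(\underline{2})\delta_{23}=0$.
\end{example}

\section{Further directions}\label{sec:further}

Relations in $\cA_n$ may be multiplied by any $\delta_j$ and then added. This produces relations outside the two families.

\begin{example}
Let $n=8$ and write $e_r\coloneqq e_r(\underline{6})$. For $s=2$, $u=0$ and $i=3,4$, the left sides of \eqref{eq:hook} are
\begin{align*}
  H_3&=e_6(4\delta_{37}+2\delta_{46})-e_5(3\delta_{47}+\delta_{56})+2e_4\delta_{57}-e_3\delta_{67},\\
  H_4&=e_6(3\delta_{47}+\delta_{56})-2e_5\delta_{57}+e_4\delta_{67}.
\end{align*}
In $4\delta_3H_4+3\delta_4H_3$ the two terms $\pm12e_6\delta_{347}$ cancel, leaving
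\[ 4e_6\delta_{356}-8e_5\delta_{357}+4e_4\delta_{367}-3e_5\delta_{456}+6e_4\delta_{457}-3e_3\delta_{467}=0. \]
By Lemma~\ref{lem:transfer}, this yields the relation which is recorded in \cite[\S8]{Sw} as unexplained.
\end{example}

Sections~\ref{sec:pieri}--\ref{sec:hook} use only two facts about the $\delta_j$: they anticommute, and they satisfy Lemma~\ref{lem:key}. Swanson asks for a description of all linear relations among the forms $\partial_{e_r(\underline{m})}\dif_J\Delta_n$ \cite[\S8]{Sw}. Our proofs suggest a candidate answer, which we leave open.

\begin{problem}
Consider the $\cR_n$-algebra map from the exterior algebra over $\cR_n$ on $\xi_1,\ldots,\xi_{n-1}$ to $\cA_n$ given by $\xi_j\mapsto\delta_j$. Decide whether its kernel is generated by the $n$ elements $\sum_{j=1}^{n-1}x_b^{n-j}\xi_j$, $b\in[n]$.
\end{problem}

\end{document}
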